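**R-parity violation and beam-tagged spin asymmetries in $\ell^+\ell^-\to\tilde\nu\to\tau^+\tau^-$: probing sneutrino mixing far below the beam energy spread**

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $\tilde\nu$–$\bar{\tilde\nu}$ mixing on the $s$-channel sneutrino resonance with arbitrarily polarized beams. For a narrow resonance, the known $\tau$-spin asymmetries are suppressed by the ratio of the mass splitting $\Delta m$ to the beam energy spread. We show that polarized beams give spin and charge asymmetries free of this suppression. They are proportional to $x/(1+x^2)$, where $x=\Delta m/\Gamma$ and $\Gamma$ is the width, and they determine $x$ and both CP-violating phases. For a 1 TeV collider at which the known asymmetries cannot reach below 0.5 MeV for any couplings, the statistical reach becomes 4 keV in $\tau^+\tau^-$ and 5–70 eV in $\mu^\pm e^\mp$. The latter range is allowed by neutrino masses. We also derive a unitarity limit on the reach of any resonance formation experiment, and show that polarized beams attain it up to a constant factor.

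---

Without $R$-parity, the MSSM allows a sneutrino to be formed singly in lepton annihilation, so that the whole collider energy is available for its mass [1,2]. The relevant term in the superpotential is

$$
\mathcal W=\tfrac12\lambda_{ijk}\hat L_i\hat L_j\hat E^c_k . \tag{1}
$$

We concentrate on the muon sneutrino $\tilde\nu$, with interactions

$$
\mathcal L=\tilde\nu\,(\lambda_e\,\bar e_Re_L+\lambda_\tau\,\bar\tau_R\tau_L)+{\rm h.c.},\qquad \lambda_f=|\lambda_f|e^{i\phi_f}. \tag{2}
$$

Up to a common sign, $\lambda_e=\lambda_{121}$ and $\lambda_\tau=\lambda_{323}$. We will also consider $\lambda_{122}$ in place of $\lambda_{323}$, which gives the decay $\tilde\nu\to\mu^-e^+$.

Majorana neutrino masses are accompanied by a splitting $\Delta m$ between the two real components of $\tilde\nu$ [3,4]. The standard signal is like-sign leptons in sneutrino pair production, with probability $x^2/[2(1+x^2)]$ [4,5]. It needs twice the energy of resonant formation and a decay that tags lepton number, and it is quadratic in small $x$.

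Bar-Shalom, Eilam and Soni [6] found a signal on the resonance itself. They showed that two transverse spin correlations in $e^+e^-\to\tau^+\tau^-$, called $A_{xy}$ and $B$, are generated at tree level by mixing. With unpolarized, monochromatic beams they obtained sensitivity down to $\Delta m\simeq0.2$ GeV. Both correlations change sign across the peak, so their use at hadron colliders requires weighting events by the sign of $M_{\tau\tau}-m$ [7,2].

Present neutrino data point to a very different regime. Barring cancellations, and for neutralino and sneutrino masses of similar size, $\Delta m\lesssim2\times10^3\,m_\nu$ [4]. This is about 100 eV for $m_\nu=0.05$ eV. An appreciable $x$ then requires a very narrow sneutrino, for example a lightest superpartner decaying through small couplings in (1). Its line is far narrower than any beam, and the two signs of the asymmetry cancel.

We will show that beam polarization removes this obstacle, and we will bound how far any such method can go. Several ingredients are known. Polarized beams expose the interference of overlapping scalar and pseudoscalar Higgs bosons [8] and test their CP properties [9]. Our fixed-energy formulas are an application of that formalism. Polarization has been proposed for identifying the spin of a sneutrino resonance [10]. The factor $x/(1+x^2)$ is familiar from $B$ mesons, for which $\tau$-spin observables have also been studied [11]. The new results are the measurement of an unresolved splitting, Eqs. (15)–(17), and the limits (19) and (22)–(24).

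We write $\tilde\nu=(\tilde\nu_++i\tilde\nu_-)/\sqrt2$ and choose its phase so that $\tilde\nu_\pm$ are mass eigenstates, with $m_\pm^2=m^2\pm m\Delta m$ and $\Delta m\ge0$. Both $\phi_e$ and $\phi_\tau$ are then physical. As in [6], we neglect lepton masses and nonresonant sneutrino exchange, and take a common width $\Gamma$. The propagators are

$$
\pi_\pm=\frac1{s-m_\pm^2+im\Gamma}=\frac{1}{m\Gamma\,(u\mp x+i)},\qquad u\equiv\frac{s-m^2}{m\Gamma}. \tag{3}
$$

The branching ratios are $b_f=|\lambda_f|^2m/(16\pi\Gamma)$.

We first define the asymmetries. For a lepton pair in its c.m. frame, take common axes with $z$ along the $\ell^-$ momentum. Let $\vec s$ and $\vec{\bar s}$ be the Pauli spin operators of $\ell^-$ and $\ell^+$, and set

$$
\begin{aligned}
\Sigma_0&=\tfrac12(1-s_z\bar s_z), &\Sigma_1&=\tfrac12(s_x\bar s_x+s_y\bar s_y),\\
\Sigma_3&=\tfrac12(s_z-\bar s_z), &\Sigma_2&=\tfrac12(s_y\bar s_x-s_x\bar s_y).
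\end{aligned} \tag{4}
$$

These act as the unit and Pauli matrices on the equal-helicity states $|R\rangle=|\!\uparrow\downarrow\rangle$ and $|L\rangle=|\!\downarrow\uparrow\rangle$. They annihilate $|\!\uparrow\uparrow\rangle$ and $|\!\downarrow\downarrow\rangle$, the only states produced by $\gamma,Z$ exchange. Hence neither the SM amplitude nor its interference with the sneutrino contributes to a rate weighted by $\Sigma_\mu$.

By (2), $\tilde\nu$ couples to $|R\rangle$ and $\bar{\tilde\nu}$ to $|L\rangle$. Normalizing to the sneutrino events, we define

$$
\mathcal Z\equiv B+iA_{xy}=\langle\Sigma_1+i\Sigma_2\rangle,\qquad h\equiv\langle\Sigma_3\rangle . \tag{5}
$$

Here $B$ and $A_{xy}$ are the correlations of [6], and $h$ is the mean $\tau$ helicity. In the flavor-changing mode, $|R\rangle$ is $\mu^-e^+$ and $|L\rangle$ is $\mu^+e^-$. There $h$ is a charge asymmetry and needs no spin analysis.

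A symmetry makes these observables null tests. Assign charge $Q=1$ to every $\hat L_i$ and $Q=-2$ to every $\hat E^c_k$. Gauge interactions, all $\lambda_{ijk}$ and slepton flavor mixing conserve $Q$. In the limit of vanishing charged-lepton Yukawa couplings and their soft terms, only the Majorana masses break it. The four spin states of a pair have $(Q,J_z)=(\pm1,0)$ and $(0,\pm1)$. Without Majorana masses, two statements therefore hold to all orders of perturbation theory:

- For longitudinally polarized beams $\mathcal Z=0$, because the initial density matrix commutes with $Q$ while $\Sigma_1+i\Sigma_2$ carries $Q=2$.
- After integration over azimuth, $h$ is independent of transverse beam polarization, because it cannot connect initial states of different $(Q,J_z)$.

We next compute the cross sections. Let $P,\bar P$ be the mean helicities of $e^-,e^+$, normalized to $\pm1$. Let $T,\bar T$ be their transverse polarizations, and $\eta$ the azimuth of the first minus that of the second. Put $U_f=e^{i\phi_f\Sigma_3}$. Evaluating (4) on the beams shows that the $R,L$ block $\rho$ of their density matrix obeys $U_e^\dagger\rho\,U_e=\frac14\sum_\mu q_\mu\Sigma_\mu$, with

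$$
q_0=1+P\bar P,\qquad q_3=P+\bar P,\qquad q_1+iq_2=T\bar T\,e^{i(\eta+2\phi_e)} . \tag{6}
$$

Up to a phase, $\tilde\nu_\pm$ couples with strength $\sqrt s\,|\lambda_f|$ to the state $U_f(|R\rangle\pm|L\rangle)/\sqrt2$. The amplitude is thus

$$
\mathcal M=-s|\lambda_e\lambda_f|\;U_f\,\Pi\,U_e^\dagger,\qquad
\Pi=\pi_+\frac{1+\Sigma_1}2+\pi_-\frac{1-\Sigma_1}2 . \tag{7}
$$

Since $\Sigma_2+i\Sigma_3$ raises the eigenvalue of $\Sigma_1$,

$$
\Pi^\dagger(1\pm\Sigma_1)\Pi=|\pi_\pm|^2(1\pm\Sigma_1),\qquad
\Pi^\dagger(\Sigma_2+i\Sigma_3)\Pi=\pi_+^*\pi_-(\Sigma_2+i\Sigma_3).
$$

The weighted cross sections $\sigma_\mu={\rm Tr}(\Sigma_\mu\mathcal M\rho\mathcal M^\dagger)/(16\pi s)$ follow:

$$
\begin{aligned}
\sigma_0&=C\,(q_0D_++q_1D_-),\\
\sigma_1+i\sigma_2&=C\,e^{-2i\phi_f}\left\{q_0D_-+q_1D_++i\,(q_2\,{\rm Re}\,I-q_3\,{\rm Im}\,I)\right\},\\
\sigma_3&=C\,(q_3\,{\rm Re}\,I+q_2\,{\rm Im}\,I).
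\end{aligned} \tag{8}
$$

Here $C=s|\lambda_e\lambda_f|^2/(64\pi)$, $D_\pm=|\pi_+|^2\pm|\pi_-|^2$ and $I=2\pi_+^*\pi_-$. For unpolarized beams the interference term $I$ drops out, and we recover Eqs. (6) and (7) of [6].

From (3),

$$
D_+:D_-:I=(1+u^2+x^2):2ux:(1+u^2-x^2+2ix). \tag{9}
$$

For longitudinal polarization, with $p\equiv q_3/q_0$, this gives

$$
\mathcal Z=e^{-2i\phi_\tau}\,\frac{2x\,(u-ip)}{1+x^2+u^2}. \tag{10}
$$

At $p=0$ the maximum of $|\mathcal Z|$ is $x/\sqrt{1+x^2}$, reached on the flank $u^2=1+x^2$. This is 71% at $x=1$ (quoted as about 75% in [6]) and 10% at $x=0.1$. At $p=1$ the corresponding values at $u=0$ are 100% and 20%. More importantly, the polarization term is even in $u$.

We now average over the luminosity spectrum $dL/ds$, which includes beam spread, beamstrahlung and soft initial-state radiation. Let $F(u)$ be $s\,dL/ds$, normalized to $F(0)=1$. We assume only that

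$$
0\le F\le2,\qquad |F'(u)|\le\kappa\equiv\frac{\Gamma}{2w}. \tag{11}
$$

Thus $w$ is the scale in $\sqrt s$ on which the spectrum varies. For a narrow Gaussian centered on $m$, it is about 1.6 times the rms spread. For any function $X(u)$,

$$
\int dL\;CX=K\Gamma\,b_eb_f\,[X],\qquad
[X]\equiv\frac{m^2\Gamma^2}{2\pi}\int FX\,du,\qquad
K\equiv\frac{4\pi^2}{m^2}\frac{dL}{d\sqrt s}\bigg|_{\sqrt s=m}. \tag{12}
$$

For $F\equiv1$, closing the contour in the upper half plane gives $[D_+]=1$, $[D_-]=0$ and $[I]=1/(1-ix)$. For general $F$, shifting the integration variable gives

$$
\big|[D_-]\big|=\frac1{2\pi}\left|\int\frac{F(v+x)-F(v-x)}{1+v^2}\,dv\right|\le\kappa x=\frac{\Delta m}{2w}. \tag{13}
$$

Because $|I|\le D_+$, the deviations of $[D_+]$ and $[I]$ from their $F\equiv1$ values are each at most

$$
\begin{aligned}
\frac1{2\pi}\sum_\pm\int\frac{|F(v\pm x)-1|}{1+v^2}\,dv
&\le\kappa x+\frac1\pi\int\frac{\min(1,\kappa|v|)}{1+v^2}\,dv\\
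&\le\kappa x+\frac\kappa\pi\left(2+\ln(1+\kappa^{-2})\right).
\end{aligned} \tag{14}
$$

This is below $10^{-3}$ for $\Gamma,\Delta m\le100$ keV and $w\ge1$ GeV. Up to these errors, the number of signal events and the averaged asymmetries are

$$
N=K\Gamma b_eb_f\,q_0,\qquad
\mathcal Z=\frac{e^{-2i\phi_f}}{q_0}\left(q_1+i\,\frac{q_2-xq_3}{1+x^2}\right),\qquad
h=\frac{q_3+xq_2}{q_0(1+x^2)} . \tag{15}
$$

The two cases of interest are

$$
\text{Longitudinal beams:}\qquad B+iA_{xy}=-i\,e^{-2i\phi_\tau}\,\frac{p\,x}{1+x^2},\qquad h=\frac p{1+x^2}, \tag{16}
$$

$$
\text{Transverse beams:}\qquad h=T\bar T\,\sin(\eta+2\phi_e)\,\frac x{1+x^2}. \tag{17}
$$

The beam spread has dropped out. For example, take $\Delta m=\Gamma=1$ keV and $w=1$ GeV. By (13) the unpolarized asymmetries are at most about $5\times10^{-7}$. Polarizing only the electrons, to 80%, gives $|\mathcal Z|=40\%$. The reason is that the beam helicity selects $\tilde\nu$ or $\bar{\tilde\nu}$ at production, and the $\tau$ spins record the superposition into which it has oscillated.

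The mixing parameters can be read off directly. From (16), $x=|\mathcal Z|/|h|$, independently of the polarization, luminosity and couplings. The phase of $\mathcal Z$ gives $2\phi_\tau$. Since $p$ is CP-odd, it is now the $p$-odd part of $B$ that signals CP violation. The $\eta$ dependence of (17) gives $2\phi_e$, which does not appear in the unpolarized cross sections.

The asymmetric yield for longitudinal beams is

$$
N|\mathcal Z|=\frac{Kb_eb_\tau|q_3|\,\Delta m}{1+x^2}.
$$

Given the branching ratios, it measures $\Delta m$ in absolute units although the line is never resolved.

We turn to the statistical significance. For reconstructed $\tau\to\pi\nu,\rho\nu$ decays, let $\vec n$ and $\vec{\bar n}$ be the unit polarimeter vectors, so that the decay distributions are proportional to $1+\vec n\cdot\vec s$ and $1+\vec{\bar n}\cdot\vec{\bar s}$. The variable $O=(n_x+in_y)(\bar n_x-i\bar n_y)$ has mean $2\mathcal Z/9$ for signal and zero for SM events. Its projection on any direction of the complex plane has mean square $2/9$ in every spin state. With a branching fraction of 0.36 per $\tau$, the projection along $\mathcal Z$ has significance

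$$
N_{SD}=\frac{\sqrt\epsilon\,N|\mathcal Z|}{\sqrt{N+N_{SM}}},\qquad\epsilon=\tfrac29(0.36)^2\simeq0.03 . \tag{18}
$$

This is the criterion and efficiency used in [6], following [12]. We share the luminosity equally between $(P,\bar P)$ and $(-P,-\bar P)$ and reverse the sign of $O$ accordingly. Then $N_{SM}=(1-P\bar P)\sigma_{SM}L$. For the charge asymmetry (17) there is no SM two-body amplitude, and $N_{SD}=\sqrt N|h|$.

To compare with [6] at equal luminosity, we bound the significance of the unpolarized asymmetries. Equation (9) implies $|[D_-]|\le x[D_+]$. Combining this with (13) and $b_eb_\tau\le1/4$ gives

$$
\text{Unpolarized beams:}\qquad N_{SD}^2\le\epsilon K\Gamma b_eb_\tau\frac{[D_-]^2}{[D_+]}\le\frac{\epsilon K\,\Delta m^2}{8w}. \tag{19}
$$

This holds for every width, including broad resonances.

As an illustration take $m=1$ TeV, $L=5\ {\rm ab}^{-1}$, $w\ge1$ GeV and $dL/d\sqrt s=0.1\,L/{\rm GeV}$ at the resonance. This density corresponds to a quarter of the luminosity lying in a Gaussian peak of rms width 1 GeV. Then $K=7.7\ {\rm eV}^{-1}$, and (19) requires $\Delta m>0.5$ MeV for a $3\sigma$ effect.

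Table 1 shows the results with polarization. We set $b_e=b_f=1/2$ and use $\sigma_{SM}=113$ fb, from Eq. (4) of [6] with $\alpha=1/128$ and $\sin^2\theta_W=0.231$.

| Mode | Beams | $\Gamma$ | $\Delta m$ | $N$ | Asymmetry | $N_{SD}$ |
|---|---|---|---|---|---|---|
| $\tau\tau$ | $P=0.8,\ \bar P=0$ | 50 keV | 10 keV | $9.6\times10^4$ | 15% | 3.1 |
| $\tau\tau$ | $P=0.8,\ \bar P=0.6$ | 20 keV | 4 keV | $5.7\times10^4$ | 18% | 3.0 |
| $\mu e$ | $T=0.8,\ \bar T=0.6$ | 100 keV | 1.5 keV | $1.9\times10^5$ | 0.72% | 3.2 |
| $\mu e$ | $T=0.8,\ \bar T=0.6$ | 120 eV | 70 eV | 230 | 21% | 3.2 |

*Table 1: Splittings detectable at about $3\sigma$. The asymmetry is $|\mathcal Z|$ for $\tau\tau$ and $|h|$ for $\mu e$.*

The $\tau\tau$ entries hold for any $\phi_\tau$. If that phase is also fitted, the $3\sigma$ threshold becomes $N_{SD}=3.4$. The $\mu e$ entries use the best $\eta$, and dividing the run between two orthogonal settings halves $N_{SD}^2$. The third row has $x=0.015$, for which the like-sign probability is only $10^{-4}$. All couplings are about $10^{-3}$ or less, well within the low-energy limits [2].

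If $x\sim1$ and $p$ is known, the loss of charge asymmetry in (16) reaches further. Take the $\mu e$ mode with $P=0.8$, $\bar P=0.6$ and $\Delta m=\Gamma=5$ eV. Then $N=14.2$, and the expected number of wrong-sign events, $N(1-h)/2$, is 3.75. Without mixing it is 0.38. Four or more such events occur with Poisson probability 0.52 with mixing and $7\times10^{-4}$ without.

These numbers are tree-level statistical estimates at favorable widths and branching ratios. They assume that the resonance has been located to within the beam spread, and they omit detector losses and reducible backgrounds. In this example the $\mu e$ mode enters the range $\Delta m\lesssim100$ eV. The $\tau\tau$ mode does not, although it improves on (19) by more than a factor of 100.

Finally, we ask whether other observables, decay modes or additional sneutrino flavors could do parametrically better. Consider $n$ narrow sneutrinos and their antiparticles. In the pole approximation [13], the $J=0$ scattering matrix at $E=\sqrt s$ is the unitary matrix

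$$
S=1-iW^\dagger GW,\qquad G=\left(E-M-V+\tfrac i2WW^\dagger\right)^{-1}. \tag{20}
$$

The Hermitian mass matrix $M$ and the decay amplitudes $W$ conserve $Q$ and are otherwise arbitrary. The Hermitian matrix $V$ mixes sneutrinos with antisneutrinos. We define $\Delta={\rm Tr}|V|$, which equals $\Delta m$ for one flavor. A subscript 0 denotes $V=0$, and all eigenstates are assumed to decay. From here on, $K$ is the maximum over energy of $(4\pi^2/s)\,dL/d\sqrt s$, with the luminosity summed over all runs. No smoothness is assumed.

The basic estimate, a finite-dimensional analog of a result of Birman and Krein [14], is

$$
\int dE\;\|S-S_0\|_1\le2\pi\Delta , \tag{21}
$$

where $\|\cdot\|_1$ is the sum of the singular values.

To prove it, note that (20) implies

$$
GWW^\dagger G^\dagger=G^\dagger WW^\dagger G=i(G-G^\dagger).
$$

The poles of $G$ lie in the lower half plane and $G\sim1/E$ at infinity. This matrix therefore integrates to $2\pi$ times the identity, and the same is true for $G_0$. Now write $V=\sum_av_a|a\rangle\langle a|$ with orthonormal $|a\rangle$. The resolvent identity gives $S-S_0=-iW^\dagger G_0VGW$, so

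$$
\|S-S_0\|_1\le\sum_a|v_a|\;\big\|W^\dagger G_0|a\rangle\big\|\;\big\|W^\dagger G^\dagger|a\rangle\big\| .
$$

The square of each norm on the right integrates to $2\pi$. The Cauchy–Schwarz inequality then yields (21).

The first consequence concerns the asymmetric yield with longitudinal beams. The amplitudes $S(ee_R\to\tau\tau_L)$ and $S(ee_L\to\tau\tau_R)$ vanish at $V=0$. So do their CPT images $S(\tau\tau_R\to ee_L)$ and $S(\tau\tau_L\to ee_R)$, which have the same moduli. These four entries lie in different rows and columns of $S-S_0$, so their moduli sum to at most $\|S-S_0\|_1$. The moduli of the first two therefore integrate to at most $\pi\Delta$ in total.

For initial state $i$,

$$
|\sigma_1+i\sigma_2|=\frac{8\pi}{s}\,\big|S(i\to\tau\tau_R)\,S(i\to\tau\tau_L)\big|,
$$

and the $Q$-conserving factor has modulus at most 1. With the luminosity shared between opposite polarizations, $ee_R$ and $ee_L$ each have weight $q_0/4$. The yields of the two runs, added in modulus, thus satisfy

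$$
N|\mathcal Z|\le\tfrac12\,q_0K\Delta . \tag{22}
$$

For $x\ll1$ and $b_e=b_\tau=1/2$, Eq. (16) gives $|q_3|K\Delta m/4$. No model of the form (20) can exceed this by more than a factor $2/|p|$.

The second consequence applies to any observable. Sort the events into arbitrary bins $k$, with Poisson means $\mu_k$ with mixing and $\mu_k^0$ without. Each mean is a nonnegative quadratic form in the full amplitude, including the nonresonant part, which is taken to be independent of $V$. By the triangle inequality, $(\sqrt{\mu_k}-\sqrt{\mu_k^0})^2$ is at most the same form evaluated on the difference of amplitudes. Summing over bins, and using $\|S-S_0\|\le2$ for the operator norm, we obtain

$$
H\equiv\sum_k\Big(\sqrt{\mu_k}-\sqrt{\mu^0_k}\Big)^2\le\frac K\pi\int dE\,\|S-S_0\|^2\le4K\Delta . \tag{23}
$$

The two Poisson distributions have overlap $\sum\sqrt{\mathcal P\,\mathcal P_0}=e^{-H/2}$. Consider any test with false-alarm probability $\alpha$ and miss probability $\beta$. Applying Cauchy–Schwarz separately to its acceptance and rejection regions gives

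$$
\sqrt{\alpha(1-\beta)}+\sqrt{\beta(1-\alpha)}\ge e^{-H/2}\ge e^{-2K\Delta}.
$$

An even chance of a $3\sigma$ signal means $\alpha\le0.00135$ and $\beta\le1/2$. The left side is then below 0.733, so $\Delta>0.15/K$.

Conversely, take the $\mu e$ mode with $P=\bar P=1$, $b_e=b_f=1/2$ and $\Gamma=\Delta m\ll w$. Equation (15) predicts $K\Delta m/8$ wrong-sign events, against none without mixing. At least one appears with probability $1/2$ when $\Delta m=8\ln2/K$. For an ideal experiment, the smallest detectable splitting, optimized over couplings, flavors, polarizations and observables, therefore obeys

$$
\frac{0.15}K<\Delta_{\min}<\frac{5.6}K . \tag{24}
$$

The scale is set by $m^2/(dL/d\sqrt s)$. It falls as $1/L$, whereas the unpolarized limit (19) falls as $1/\sqrt L$. We have not determined the exact constant. The bound concerns resonant formation only: pair production, where kinematically allowed, can probe smaller splittings if the width is correspondingly small [4,5].

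In summary, polarized beams make sneutrino mixing visible on a resonance that is far too narrow to resolve. The asymmetries (16) and (17) include null tests linear in small $\Delta m$ and determine both coupling phases. At equal luminosity, our example improves the reach of [6] by two orders of magnitude in $\tau^+\tau^-$, and by up to five if a flavor-changing decay is available. By (24), no formation experiment has a better scaling with luminosity. The same formulas apply to $\tilde\nu_e$ formation at a polarized muon collider.

We close with a remark on hadron colliders. Equation (16) needs only an incoherent mixture with unequal numbers of $\tilde\nu$ and $\bar{\tilde\nu}$, with $p$ their production asymmetry. A coupling $\lambda'_{2jk}\hat L_2\hat Q_j\hat D^c_k$ with $j\ne k$ forms $\tilde\nu$ from $d_k\bar d_j$ and $\bar{\tilde\nu}$ from $d_j\bar d_k$. In $pp$ collisions these parton luminosities differ when one flavor is the valence $d$. The mass-integrated correlation is then $|p|\,x/(1+x^2)$ at leading order, with no need for polarized beams or the mass weighting of [7].
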